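\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Socle degrees and projective dimension]{Socle degrees of Frobenius powers and projective dimension over Gorenstein rings}
\author{Claude}
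\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A35; Secondary: 13D05, 13H10}
\keywords{Frobenius powers, socle degrees, projective dimension, Gorenstein rings, Veronese subrings}

\begin{abstract}
Let $(R,\mm)$ be a graded Gorenstein algebra of dimension $d$ over a field of characteristic $p>0$, and let $J$ be a homogeneous $\mm$-primary ideal. If $R/J$ has finite projective dimension and socle degrees $d_i$, then $R/J^{[q]}$ has socle degrees $qd_i-(q-1)a(R)$. Kustin and Vraciu proved the converse for complete intersections, leaving open the case of Gorenstein rings.

We show that the converse is false in every dimension $d\geq 3$ and every characteristic $p$, even if the formula is assumed for all $q$. It fails over every proper Gorenstein Veronese subring of a polynomial ring in at least three variables. When $d\geq4$ our ideals also satisfy $\lambda(R/J^{[q]})=q^d\lambda(R/J)$ for all $q$.

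In the other direction, suppose that $d\leq 1$, or that $d=2$ and $R$ is geometrically reduced. We prove that the formula for a single $q$, beyond a bound depending only on $R$, does imply finite projective dimension. An example shows that reducedness cannot be omitted when $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bigoplus_{n\geq0}R_n$ be a Noetherian graded ring of dimension $d$, where $R_0=k$ is a field of characteristic $p>0$. Let $\mm$ be its homogeneous maximal ideal and $J$ a homogeneous $\mm$-primary ideal. For $q=p^e$, the Frobenius power $J^{[q]}$ is generated by the $q$th powers of the elements of $J$. This paper is about whether numerical data attached to the Artinian rings $R/J^{[q]}$ can detect that $\pd_RR/J<\infty$.

Assume that $R$ is Gorenstein, with $a$-invariant $a(R)$. Let $d_1\leq\cdots\leq d_\ell$ be the \emph{socle degrees} of $R/J$, that is, the degrees of a homogeneous basis of $(J:\mm)/J$. We say that $J$ \emph{satisfies the socle formula at $q$} if the socle of $R/J^{[q]}$ also has dimension $\ell$ and its degrees are
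$$
D_i=qd_i-(q-1)a(R),\qquad 1\leq i\leq \ell .
$$
An ideal of finite projective dimension satisfies the socle formula at every $q$ (\cite[Observation 1.7]{KV}). Kustin and Vraciu raised the problem of the converse \cite{KV05,KV}:

\begin{question}\label{main question}
Let $R$ be a graded Gorenstein ring and $J$ a homogeneous $\mm$-primary ideal. If $J$ satisfies the socle formula at some $q>1$, must $\pd_RR/J$ be finite?
\end{question}

The main theorem of \cite{KV} is that the answer is yes when $R$ is a complete intersection. The proof uses the theorem of Avramov and Miller \cite{AM} that, over such a ring, the vanishing of one higher Tor against Frobenius implies finite projective dimension. Socles of Frobenius powers were studied further by Kustin and Ulrich \cite{KU} and by Li \cite{Li}. Dao, Li and Miller showed that the Avramov--Miller theorem does not extend to Gorenstein rings, with Veronese subrings among their examples \cite[Example 3.2]{DLM}. Their modules do not have finite length, however, and to our knowledge Question~\ref{main question} has remained open.

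We show that the answer is no. Let $S$ be a standard graded Gorenstein ring of dimension at least three over an infinite field, and let $r\geq2$ divide $a(S)$. Then the $r$th Veronese subring of $S$ is Gorenstein, and it has an ideal of infinite projective dimension that satisfies the socle formula at \emph{every} $q$. Starting from a polynomial ring, we obtain monomial counterexamples over toric isolated singularities, for every field $k$ of characteristic $p$ and every $d\geq3$. See Theorem~\ref{veronese} and Corollary~\ref{toric}.

Over a complete intersection there is a second numerical test, due to Dutta and Miller. Writing $\lambda$ for length, one has $\pd_RR/J<\infty$ if and only if $\lambda(R/J^{[q]})=q^d\lambda(R/J)$ for some $q>1$ (\cite{Du}, \cite[Theorem 5.2.2]{Mi}). A Gorenstein ring of characteristic two over which the corresponding test for modules fails at $q=2$ is given at the end of \cite[Section 4]{DLM}. When $d\geq4$, the ideals of Theorem~\ref{veronese} pass both tests for all $q$. So even the two tests together do not detect finite projective dimension.

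In low dimension the answer changes, and no complete intersection hypothesis is needed. Suppose that $d\leq1$, or that $d=2$ and $R$ is geometrically reduced. We prove that Question~\ref{main question} has a positive answer for every $q$ beyond a bound that is independent of $J$ (Proposition~\ref{dimension one} and Theorem~\ref{dimension two}). Finally, Example~\ref{nonreduced} is a non-reduced ring of dimension two over which the answer is negative for all $q$. Thus, for large $q$, the least dimension of a counterexample is two in general, and three among geometrically reduced rings.

\section{Brief background on socles and duality}

Throughout, rings are finitely generated graded $k$-algebras as in the introduction, and $q$ denotes a power $p^e$ with $e\geq0$. A ring is \emph{standard graded} if it is generated in degree one. We refer to \cite{BH} and \cite{GW} for graded local cohomology and canonical modules.

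We write $F^e$ for base change along the $e$th iterate of the Frobenius endomorphism. For $v\in M$ we set $v^q=1\otimes v\in F^e(M)$. When $M$ is graded, $F^e(M)$ is graded so that $\deg v^q=q\deg v$. In particular, $F^e(R(-n))=R(-qn)$ and $F^e(R/J)=R/J^{[q]}$. By a theorem of Peskine and Szpiro \cite[Theorem I.1.7]{PS}, $F^e$ takes a finite free resolution of $M$ to a free resolution of $F^e(M)$.

Let $R$ be Gorenstein of dimension $d$, and put $a=a(R)$. Then $H^d_\mm(R)$ is the graded $k$-dual of $R$, shifted so that its top degree is $a$. It is convenient to replace socle degrees by the generator degrees of a dual module.

\begin{definition}
For a homogeneous $\mm$-primary ideal $J$, set
$$
N(J)=(0:_{H^d_\mm(R)}J).
$$
\end{definition}

We have graded isomorphisms $N(J)\cong\Hom_k(R/J,k)(-a)\cong\ext^d_R(R/J,R)$.

\begin{remark}\label{degrees}
By the first isomorphism, the minimal generators of $N(J)$ have degrees $a-d_1,\ldots,a-d_\ell$. Hence $J$ satisfies the socle formula at $q$ if and only if the list of generator degrees of $N(J^{[q]})$ is $q$ times the list for $N(J)$.

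Suppose that $\pd_RR/J<\infty$ and that the last module of the minimal resolution of $R/J$ is $\bigoplus_iR(-b_i)$. By the second isomorphism and the theorem of Peskine and Szpiro, the generators of $N(J^{[q]})$ have degrees $-qb_i$. So $R/J^{[q]}$ has socle degrees $qb_i+a$.
\end{remark}

\begin{remark}\label{base change}
Suppose again that $\pd_RR/J<\infty$, and let $G_\bullet$ be the minimal resolution of $R/J$. It has length $d$ and is split exact away from $\mm$. If $S$ is a module-finite graded $R$-algebra of depth $d$, then the acyclicity lemma \cite[Lemma I.1.8]{PS} shows that $G_\bullet\otimes_RS$ is a free resolution of $S/JS$. This is how we will prove that our examples have infinite projective dimension.
\end{remark}

\section{Ideals of infinite projective dimension satisfying the socle formula}

Our counterexamples come from a resolution whose first and last shifts are divisible by $r$, while some shift in between is not. The two ends control the socles over the $r$th Veronese subring, and the middle rules out finite projective dimension there. We begin by constructing such a resolution in three variables.

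\begin{proposition}\label{three variables}
Let $r\geq2$ and $t=r(r-1)$. In $A=k[x,y,z]$ consider the ideal
$$
I=(x^r,\,y^t)+(x,z)^{r-1}(y^{r-1},z^{r-1})^{r-1}.
$$
Then the following hold.
\begin{enumerate}
\item $A/I$ has finite length, and $I$ is generated in degrees divisible by $r$.
\item $\tor_3^A(A/I,k)$ is concentrated in degree $r^2$.
\item $\tor_2^A(A/I,k)$ is nonzero in degree $t+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The displayed generators have degrees $r$ and $t$, and $I$ contains $x^r$, $y^t$ and $z^t$. This proves (1).

Let $A_1=k[x,z]$ and $Y_1=(x,z)^{r-1}/(x^r)\subseteq A_1/(x^r)$. The ideal $(x,z)^{r-1}$ has $r$ generators and $r-1$ linear relations. Factoring out $x\cdot x^{r-1}$ adds one more linear relation. Since $Y_1$ is a torsion module, the resulting square presentation matrix is injective. So $Y_1$ has a minimal resolution
$$
0\longrightarrow A_1(-r)^r\longrightarrow A_1(-(r-1))^r .
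$$
Let $A_2=k[y,z]$ and apply the flat map $A_1\to A_2$ given by $x\mapsto y^{r-1}$, $z\mapsto z^{r-1}$. We find that $Y_2=(y^{r-1},z^{r-1})^{r-1}/(y^t)\subseteq A_2/(y^t)$ has a minimal resolution
$$
0\longrightarrow A_2(-t)^r\longrightarrow A_2(-(r-1)^2)^r .
$$

All of these modules are flat over $k[z]$. Therefore $Y=Y_1\otimes_{k[z]}Y_2$ embeds in $A/(x^r,y^t)$, and we obtain an exact sequence
$$
0\longrightarrow Y\longrightarrow A/(x^r,y^t)\longrightarrow A/I\longrightarrow0 .
$$
For the same reason, the tensor product over $k[z]$ of the two resolutions is a minimal $A$-free resolution of $Y$:
$$
0\longrightarrow A(-r^2)^{r^2}\longrightarrow A(-t-1)^{r^2}\oplus A(-t-r+1)^{r^2}\longrightarrow A(-t)^{r^2}.
$$
Since $\tor_3^A(A/(x^r,y^t),k)=0$, the module $\tor^A_3(A/I,k)$ embeds in $\tor_2^A(Y,k)$. This gives (2). Every $\tor_i^A(A/(x^r,y^t),k)$ lives in degrees divisible by $r$, and $r$ does not divide $t+1$. Hence $\tor_2^A(A/I,k)_{t+1}\cong\tor_1^A(Y,k)_{t+1}\neq0$, which is (3).
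\end{proof}

The system of parameters required in the next theorem exists whenever $k$ is infinite.

\begin{theorem}\label{veronese}
Let $S$ be a standard graded Gorenstein $k$-algebra of dimension $d\geq3$ that has a system of parameters $x_1,\ldots,x_d$ of degree one. Let $r\geq2$ divide $a(S)$, and let $R$ be the Veronese subring given by $R_n=S_{rn}$. Then $R$ is Gorenstein, and it has a homogeneous $\mm$-primary ideal $J$ with the following properties.
\begin{enumerate}
\item $J$ satisfies the socle formula at every $q$.
\item $\pd_RR/J=\infty$.
\item If $d\geq4$, then $\lambda(R/J^{[q]})=q^d\lambda(R/J)$ for every $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Local cohomology commutes with taking Veronese submodules \cite[Chapter 3]{GW}. So $R$ is Cohen--Macaulay of dimension $d$, and its canonical module is the $r$th Veronese submodule of $S(a(S))$, namely $R(a(S)/r)$. Thus $R$ is Gorenstein with $a(R)=a(S)/r$.

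The ring $S$ is finite and free over $P=k[x_1,\ldots,x_d]$. Let $I\subseteq k[x_1,x_2,x_3]$ be the ideal of Proposition~\ref{three variables}, and set
$$
L=IS+(x_4^r,\ldots,x_d^r)S .
$$
The given generators of $L$ lie in $R$. Let $J$ be the ideal of $R$ that they generate. Then $L^{[q]}=J^{[q]}S$ and
$$
(R/J^{[q]})_n=(S/L^{[q]})_{rn}\qquad\text{for all } n \text{ and } q.
$$
The minimal $S$-free resolution of $S/L$ is obtained by tensoring the resolution of $k[x_1,x_2,x_3]/I$ with the Koszul complex on $x_4^r,\ldots,x_d^r$ and extending scalars to $S$. By Proposition~\ref{three variables}, its last module is $S(-rb)^\ell$ for some $\ell\geq1$, where $b=r+d-3$. Moreover, $\tor_2^S(S/L,k)$ is nonzero in degree $r(r-1)+1$.

(1) By Remark~\ref{degrees}, applied over $S$, the socle of $S/L^{[q]}$ has dimension $\ell$ and is concentrated in degree
$$
qrb+a(S)=r\bigl(qb+a(R)\bigr).
$$
It is therefore the top graded piece of $S/L^{[q]}$, and also of $R/J^{[q]}$.

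Let $f$ be a nonzero homogeneous element of $R/J^{[q]}$ of smaller degree. There is a homogeneous $g\in S$ of positive degree such that $gf$ is a nonzero element of the socle of $S/L^{[q]}$. In the grading of $S$, both $f$ and $gf$ have degree divisible by $r$. Hence $g\in R$, and $f$ is not in the socle of $R/J^{[q]}$.

Thus for every $q$, including $q=1$, the socle of $R/J^{[q]}$ has dimension $\ell$ and lies in degree
$$
qb+a(R)=q\bigl(b+a(R)\bigr)-(q-1)a(R).
$$
This is the socle formula.

(2) Suppose that $\pd_RR/J<\infty$. By Remark~\ref{base change}, $S/L=S/JS$ has a graded free resolution extended from $R$. All of its shifts are divisible by $r$. This contradicts the nonvanishing of $\tor_2^S(S/L,k)$ in degree $r(r-1)+1$.

(3) Since $S$ is free over $P$, the Hilbert series of $S/L^{[q]}$ is a polynomial multiple of that of $k[x_4]/(x_4^{qr})$. It therefore vanishes at every complex $r$th root of unity other than $1$. It follows that $\lambda(R/J^{[q]})=\lambda(S/L^{[q]})/r$. The ideal $L$ is extended from the polynomial ring $P$, so $\lambda(S/L^{[q]})=q^d\lambda(S/L)$. Together these equalities prove (3).
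\end{proof}

Taking $S$ to be a polynomial ring, so that $a(S)=-d$, we get the following answer to Question~\ref{main question}.

\begin{corollary}\label{toric}
Let $k$ be any field of characteristic $p>0$, let $d\geq3$, and let $r\geq 2$ divide $d$. The $r$th Veronese subring of $k[x_1,\ldots,x_d]$ is a standard graded Gorenstein toric domain with an isolated singularity. It has an $\mm$-primary monomial ideal of infinite projective dimension that satisfies the socle formula at every $q$.
\end{corollary}

The remaining Gorenstein Veronese subrings of polynomial rings are the polynomial rings themselves and $k[x^2,xy,y^2]$. So within this family, the socle criterion holds exactly for the complete intersections covered by \cite{KV}.

\begin{example}
(1) Let $R$ be the second Veronese subring of $k[x,y,z,w]$, so that $a(R)=-2$. The construction above gives
$$
J=(x^2,xy,y^2,xz,yz,z^2,w^2).
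$$
The ring $R/J$ has basis $1,xw,yw,zw$. For every $q$, the ring $R/J^{[q]}$ has length $4q^4$, and its socle has dimension three and degree $3q-2$.

(2) In dimension three there is a smaller example than the one constructed above. Let $R$ be the third Veronese subring of $S=k[x,y,z]$, so that $a(R)=-1$, and let
$$
J=(x^3,y^3,z^3,xyz,xy^2,yz^2,zx^2).
$$
The socle of $S/JS$ has basis $x^2y,\,y^2z,\,z^2x$, so the resolution of $S/JS$ ends in $S(-6)^2$. The relation $z\cdot xy^2=y\cdot xyz$ is a minimal syzygy of degree four. The proof of Theorem~\ref{veronese} now shows that $\pd_RR/J=\infty$, and that the socle of $R/J^{[q]}$ has dimension two and degree $2q-1$ for every $q$.
\end{example}

\section{Rings of dimension at most two}

We now prove the positive results. In this section $R$ is Gorenstein, not necessarily standard graded, $a=a(R)$, and $J$ is a homogeneous $\mm$-primary ideal. In dimension at most one, it is enough to look at the least generator degree of $N(J)$.

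\begin{proposition}\label{dimension one}
Suppose that $J$ satisfies the socle formula at $q>1$.
\begin{enumerate}
\item If $d=0$, then $J=0$.
\item If $d=1$ and $q>a+\deg\theta$ for some homogeneous parameter $\theta$, then $J$ is generated by a nonzerodivisor.
\end{enumerate}
In both cases $\pd_RR/J<\infty$.
\end{proposition}

\begin{proof}
(1) If $J\neq0$, then $N(J)=(0:_RJ)$ has initial degree $n>0$. By Remark~\ref{degrees}, $N(J^{[q]})$ has initial degree $qn>n$. This is impossible, since $N(J)\subseteq N(J^{[q]})$.

(2) We have $H^1_\mm(R)=R_\theta/R$, so every element of $R_\theta$ of degree greater than $a$ lies in $R$. Let $\delta\geq1$ be the least integer such that the forms in $J$ of degree at most $\delta$ generate an $\mm$-primary ideal. The forms in $J$ of smaller degree all lie in one minimal prime, so they are killed by some homogeneous $s\neq0$.

Choose $i\in\mathbb Z$ so that $\xi=s\theta^i$ satisfies
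$$
a-q\delta<\deg\xi\leq a-q\delta+\deg\theta .
$$
The first inequality gives $\xi J^{[q]}\subseteq R$. The second gives $\deg\xi<q(1-\delta)\leq0$. Hence $\xi$ represents a nonzero element of $N(J^{[q]})$ of degree less than $q(1-\delta)$.

By Remark~\ref{degrees}, $N(J)$ has a generator of degree at most $-\delta$. Represent it by a homogeneous $\eta\in R_\theta$, so that $\eta J\subseteq R$. By the choice of $\delta$, there is a form $f\in J$ of degree at most $\delta$ with $\eta f\neq0$. Then $\eta f$ is a nonzero element of $R$ of nonpositive degree, and so it is a unit. Therefore $J=f\eta J\subseteq fR$, and $J=(f)$.
\end{proof}

In dimension two we work with the dual of the syzygy bundle of $J$, in the spirit of Brenner's approach to tight closure \cite{Br}. The socle formula forces the module of sections of its Frobenius pullback to be generated in degrees divisible by $q$. We use the long gaps between these degrees to split off free summands, one degree at a time. The following lemma rules out relations of small degree among $q$th powers.

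\begin{lemma}\label{independent}
Let $k$ be algebraically closed and let $D$ be a two-dimensional graded domain with fraction field $K$. Let $B\subseteq K$ be a finite-dimensional $k$-vector space of homogeneous elements of one degree. Then for all large $q$, every $k$-basis of $B$ is linearly independent over $K^q$. If $D$ is standard graded of multiplicity $e(D)$ and $B=D_j$, it suffices that $q>e(D)j$.
\end{lemma}

\begin{proof}
It is enough to treat one basis. Write $K=K_0(\tau)$, where $K_0$ is the function field of the curve $\operatorname{Proj}D$ and $\tau$ is transcendental over $K_0$. After dividing by a nonzero element of $B$, we may assume that $B\subseteq K_0$.

A point of the normalization of the curve gives a discrete valuation of $K_0$ with residue field $k$. It extends to $K$ with the same value group. Since the residue field is $k$, the space $B$ has a basis whose values are distinct. If $q$ exceeds all differences of these values, then they are incongruent modulo $q$. The nonzero terms of a $K^q$-linear combination of the basis then have distinct values, so they cannot sum to zero.

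In the last case of the statement the values are, up to a common shift, orders of vanishing of sections of a line bundle of degree $e(D)j$. Their differences are at most $e(D)j$.
\end{proof}

\begin{remark}\label{coordinates}
We will apply the lemma as follows. Let $b_1,\ldots,b_s\in K$ be linearly independent over $K^q$, and let $w_1,\ldots,w_s$ lie in a $K$-vector space $W$. If $\sum_lb_lw_l^q=0$ in $F^e(W)$, then every $w_l$ is zero, as one sees by taking coordinates.
\end{remark}

\begin{theorem}\label{dimension two}
Let $R$ be a two-dimensional graded Gorenstein ring such that $R\otimes_k\overline k$ is reduced. There is an integer $q_0$, depending only on $R$, with the following property. If a homogeneous $\mm$-primary ideal $J$ satisfies the socle formula at some $q>q_0$, then $\pd_RR/J<\infty$.

If $R$ is standard graded and $R\otimes_k\overline k$ is a domain, one may take $q_0=e(R)(a(R)+2)$.
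\end{theorem}

\begin{proof}
The hypotheses and the conclusion are unaffected by extending $k$, so we assume that $k$ is algebraically closed.

\smallskip
\emph{Step 1: the choice of $q_0$.}
Fix a homogeneous system of parameters $\theta_1,\theta_2$. Let $\sigma=a+\deg\theta_1+\deg\theta_2$, which is the top degree of $R/(\theta_1,\theta_2)$.

Let $X$ be the set of height one primes that contain at least two minimal primes. This is a finite set of homogeneous primes. For each $\rr\in X$, choose a homogeneous nonzerodivisor $f\in\rr$. Write $(f)=\mathfrak a\cap\mathfrak b$, where $\mathfrak a$ is $\rr$-primary and $\mathfrak b$ is the intersection of the other primary components, all of which have height one. Choose a homogeneous $g\in\mathfrak b\setminus\rr$ with $\deg g\geq\deg f$. Set $u_\rr=g/f$ and $j_\rr=\deg u_\rr\geq0$. Then:
\begin{enumerate}
\item[(a)] $u_\rr$ is regular at every height one prime other than $\rr$.
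\item[(b)] For each minimal prime $\pp\subseteq\rr$, the image of $u_\rr$ in the fraction field of $R/\pp$ does not lie in $R/\pp$. Otherwise we would have $g\in(f)+\pp\subseteq\rr$.
\end{enumerate}

Choose $q_0$ so that the following hold for all $q>q_0$.
\begin{enumerate}
\item[(c)] $q>\sigma$. Also, for each $\rr\in X$ we have $q>j_\rr$ and $\rr^{[q]}u_\rr\subseteq R_\rr$.
\item[(d)] For each minimal prime $\pp$, the conclusion of Lemma~\ref{independent} holds for the spaces $(R/\pp)_j$ with $0\leq j\leq\sigma$, and for the spaces $(R/\pp)_{j_\rr}+ku_\rr$ with $\pp\subseteq\rr\in X$.
\end{enumerate}
If $R$ is a standard graded domain, then $X$ is empty and we may take $\sigma=a+2$. In that case $q_0=e(R)(a+2)$ will do.

\smallskip
\emph{Step 2: reduction to a freeness statement.}
Let $J=(f_1,\ldots,f_h)$, with each $f_i$ homogeneous, satisfy the socle formula at $q=p^e>q_0$. Let $E=\bigoplus_iR(\deg f_i)$, and let $C$ be the cokernel of the map $R\to E$ sending $1$ to $(f_1,\ldots,f_h)$. Put $E'=F^e(E)$ and $C'=F^e(C)$. Both $C$ and $C'$ have projective dimension one, hence positive depth. Both are locally free on $U=\spec R\setminus\{\mm\}$.

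Let $V=\Gamma(U,C)$ and $V'=\Gamma(U,C')$. We have
$$
H^1_\mm(C)=\ker\bigl(H^2_\mm(R)\to H^2_\mm(E)\bigr)=N(J),
$$
and similarly for $C'$. So there are exact sequences
$$
0\to R\to E\to V\to N(J)\to0,\qquad 0\to R\to E'\to V'\to N(J^{[q]})\to0 .
$$
In particular, $V$ and $V'$ are finitely generated graded modules of depth two. On $U$, the module $V'$ is the Frobenius pullback of $V$, so we have a map $V\to V'$, $v\mapsto v^q$. By the second sequence and Remark~\ref{degrees},
\begin{equation}\label{gaps}
V'\text{ is generated in degrees divisible by }q. \tag{$*$}
\end{equation}

It suffices to prove that $V$ is free. Indeed, the first sequence is then a free resolution of $N(J)$, and $\ext^i_R(N(J),R)=0$ for $i<2$. Its dual $0\to V^*\to E^*\to R$ is therefore a free resolution of $R/J$.

We prove the following statement by induction on $n$.
\begin{enumerate}
\item[$(P_n)$] There are homogeneous $v_1,\ldots,v_c\in V$ of degree less than $n$ such that the map $G=\bigoplus_iR(-\deg v_i)\to V$ is locally split injective on $U$, the $v_i$ generate $V$ in degrees less than $n$, and the $v_i^q$ generate $V'$ in degrees less than $qn$.
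\end{enumerate}
For $n\ll0$ this holds with $c=0$. For $n\gg0$ it implies that $V$ is free.

Assume $(P_n)$. Put $G'=F^e(G)$, $W=V/G$ and $W'=V'/G'$. The maps $G\to V$ and $G'\to V'$ are injective, since they are injective on $U$. Hence $W$ and $W'$ have positive depth. They are locally free on $U$, where $W'$ is the Frobenius pullback of $W$. In particular, a nonzero element of $W$ or $W'$ is nonzero at some minimal prime.

Moreover, $H^1_\mm(W')$ embeds in $H^2_\mm(G')$, which vanishes in degrees greater than $a+q(n-1)$. Since $q>\sigma>a$, we get
\begin{equation}\label{saturated}
W'_j=\Gamma(U,W')_j\qquad\text{for all }j\geq qn. \tag{$**$}
\end{equation}
Fix a $k$-basis $w_1,\ldots,w_m$ of $W_n$.

\smallskip
\emph{Step 3: the $w_i^q$ generate $W'$ in degrees less than $q(n+1)$.}
By $(P_n)$ we have $W_n=(V/\mm V)_n$ and $W'_{qn}=(V'/\mm V')_{qn}$. Since $R$ is reduced, the $q$-linear map $W_n\to W'_{qn}$, $w\mapsto w^q$, is injective. Since $k$ is perfect, it carries each subspace onto a subspace of the same dimension.

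The image of $E_n$ in $W_n$ is spanned by the basis elements of $E$ of degree $n$. The image of $E'_{qn}$ in $W'_{qn}$ is spanned by their $q$th powers. So these two images have the same dimension. The corresponding quotients are
$$
\bigl(N(J)/\mm N(J)\bigr)_n\qquad\text{and}\qquad\bigl(N(J^{[q]})/\mm N(J^{[q]})\bigr)_{qn},
$$
which have the same dimension by the socle formula. Hence $w_1^q,\ldots,w_m^q$ is a basis of $W'_{qn}$. The assertion now follows from $(P_n)$ and \eqref{gaps}.

\smallskip
\emph{Step 4: a nonzero $w\in W_n$ is nonzero at every minimal prime.}
Suppose not. The punctured spectrum of $R_\mm$ is connected, because $R_\mm$ has depth two \cite{Ha}. So there are minimal primes $\pp_0$ and $\pp$, both contained in some $\rr\in X$, such that $w$ is zero at $\pp_0$ and nonzero at $\pp$.

The module $W_\rr$ is free, so $w\in\pp_0W_\rr\subseteq\rr W_\rr$, and hence $w^q\in\rr^{[q]}W'_\rr$. By (a) and (c), the rational section $u_\rr w^q$ of $W'$ is regular at every height one prime. As $W'$ is locally free on the Cohen--Macaulay scheme $U$, this section belongs to $\Gamma(U,W')$. Its degree is $qn+j_\rr$, with $0\leq j_\rr<q$. By \eqref{saturated} and Step 3,
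$$
u_\rr w^q=\sum_ir_iw_i^q\qquad\text{for some }r_i\in R_{j_\rr}.
$$

Localize at $\pp$ and expand the $r_i$ in a $k$-basis $b_1,\ldots,b_s$ of $(R/\pp)_{j_\rr}$. Since $k$ is perfect, the equation takes the form $u_\rr w^q=\sum_lb_lz_l^q$ with $z_l\in W_n$. By (b) and (d), the elements $u_\rr,b_1,\ldots,b_s$ are linearly independent over the subfield of $q$th powers in the field $R_\pp$. Remark~\ref{coordinates} now shows that $w$ is zero at $\pp$, a contradiction.

\smallskip
\emph{Step 5: the $w_i^q$ satisfy no nontrivial relation with coefficients of degree at most $\sigma$.}
Suppose that $\sum_ir_iw_i^q=0$ in $W'$, with $r_i\in R_j$ and $j\leq\sigma$. Let $\pp$ be a minimal prime and let $b_1,\ldots,b_s$ be a basis of $(R/\pp)_j$. Write $r_i\equiv\sum_lc_{il}^qb_l$ modulo $\pp$, with $c_{il}\in k$. Then
$$
\sum_lb_l\Bigl(\sum_ic_{il}w_i\Bigr)^q=0\qquad\text{in }W'_\pp .
$$
By (d) and Remark~\ref{coordinates}, each $\sum_ic_{il}w_i$ is zero at $\pp$. By Step 4 it is zero in $W$, so all $c_{il}$ vanish. Thus each $r_i$ lies in every minimal prime, and $r_i=0$.

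\smallskip
\emph{Step 6: completion of the induction.}
Lift the $w_i$ to $V_n$, and let $\varphi\colon H=G\oplus R(-n)^m\to V$ be the resulting map. It is surjective in degrees less than $n+1$. Let $\varphi'\colon H'=F^e(H)\to V'$ be the map given by the $q$th powers of the same elements. By Step 3, $\varphi'$ is surjective in degrees less than $q(n+1)$. By Step 5 and (c), it is bijective in degrees at most $qn+\sigma$.

The module $H'/(\theta_1,\theta_2)H'$ vanishes in degrees greater than $qn+\sigma$. Hence $\varphi'$ is injective modulo $(\theta_1,\theta_2)$. Both $H'$ and $V'$ are free over $k[\theta_1,\theta_2]$. It follows that $\varphi'$ is injective and that its cokernel $M$ is free over $k[\theta_1,\theta_2]$. So $M$ is zero or a maximal Cohen--Macaulay $R$-module. As $R$ is Gorenstein, $\ext^1_R(M,R)=0$, and $\varphi'$ splits.

At each point of $U$, the fiber of $\varphi'$ is obtained from the fiber of $\varphi$ by a field extension. So $\varphi$ is injective on every fiber, that is, it is locally split injective on $U$. This proves $(P_{n+1})$, and with it the theorem.
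\end{proof}

\begin{corollary}
Let $R$ be a graded Gorenstein ring. Assume that $d\leq1$, or that $d=2$ and $R$ is geometrically reduced. There is an integer $q_0$ such that the following are equivalent for every homogeneous $\mm$-primary ideal $J$.
\begin{enumerate}
\item $\pd_RR/J<\infty$.
\item $J$ satisfies the socle formula at every $q$.
\item $J$ satisfies the socle formula at some $q>q_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Remark~\ref{degrees}, Proposition~\ref{dimension one} and Theorem~\ref{dimension two}.
\end{proof}

Theorem~\ref{dimension two} is false without the reducedness hypothesis.

\begin{example}\label{nonreduced}
Let $A=k[x,y]$ be standard graded, and let $B=A[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=2$. Let $Y$ be the free $A$-module on generators $u_1,v_1,u_2,v_2$ of degree one. The rules
$$
\varepsilon u_i=xy\,u_i-x^2v_i,\qquad \varepsilon v_i=y^2u_i-xy\,v_i
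$$
define an operator of square zero, so they make $Y$ a graded $B$-module. Form the trivial extensions
$$
T=B\ltimes Y,\qquad R=T\ltimes\Hom_A(T,A)(-3).
$$
Since $\Hom_A(T,A)$ is a shift of the canonical module of $T$, the ring $R$ is Gorenstein of dimension two. It is free over $A$, with $1,5,5,1$ basis elements in degrees $0,1,2,3$. Thus $R_0=k$ and $a(R)=1$. The kernel $\nn$ of the projection $R\to A$ is generated by elements of square zero, so $\nn^{[q]}=0$ for all $q>1$. We claim that
$$
J=(x^2,y^2):_R(v_1,v_2)
$$
satisfies the socle formula at every $q$ and has infinite projective dimension.

The ideal $J$ contains $x^2$ and $y^2$. It contains $xy+\varepsilon$, because $(xy+\varepsilon)v_i=y^2u_i$. Suppose that $l+\nu\in J$ with $l\in A_1$ and $\nu\in\nn_1$. The component of $(l+\nu)v_1$ in $Y$ is $lv_1$, which lies in $(x^2,y^2)Y$ only if $l=0$. Hence the image of $J$ in $A$ is exactly $(x,y)^2$.

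It follows that $J^{[q]}=(x^{2q},x^qy^q,y^{2q})R$ for $q>1$. As $R$ is flat over $A$, the resolution of $R/J^{[q]}$ is finite and ends in $R(-3q)^2$. So $N(J^{[q]})$ has two generators, both of degree $-3q$. On the other hand, $\overline R=R/(x^2,y^2)$ is an Artinian Gorenstein ring, and $N((x^2,y^2))\cong\overline R(4)$. Therefore
$$
N(J)\cong(0:_{\overline R}J)(4)=\bigl((v_1,v_2)\overline R\bigr)(4)
$$
has two generators, both of degree $-3$. By Remark~\ref{degrees}, $J$ satisfies the socle formula at every $q$.

Suppose that $\pd_RR/J<\infty$. By Remark~\ref{base change}, the minimal resolution of $R/J$ would reduce modulo $\nn$ to the minimal resolution of $A/(x,y)^2$. Then $J$ would be generated in degree two. But $v_1$ is a nonzero element of $J$ of degree one. So $\pd_RR/J=\infty$.
\end{example}

In dimensions one and two our proofs use the lower bound on $q$, and we do not know whether it can be removed.

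\begin{question}
Let $R$ be a geometrically reduced graded Gorenstein ring of dimension one or two. If $J$ satisfies the socle formula at $q=p$, must $\pd_RR/J$ be finite?
\end{question}

\end{document}
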